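# Optimal search trees with two-way comparisons: a proof by one exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak, Golin, Munro and Young proved that an optimal search tree with two-way comparisons can be computed in $O(n^4)$ time. We give a short, self-contained proof of the full theorem, for any set of comparison operators, any query set and any weights. The structural step is a single exchange: choose one test on the search path of a heaviest key, and perform that test first. The exchange needs no induction, rotations, side weights or perturbation, and equal weights need no separate treatment.

## 1. Introduction

An instance of the *two-way-comparison search tree* problem consists of:

- keys $K_1<\dots<K_n$;
- a nonempty set $\mathcal Q$ of possible queries, which may contain non-keys and may omit keys;
- a set $\mathcal C\subseteq\{<,\le,=,\ge,>\}$ of allowed operators;
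- the probability of each key and of each of the $n+1$ gaps between and around the keys.

Each internal node of a search tree compares the query with a key, using an operator in $\mathcal C$. For every query in $\mathcal Q$, the tree must determine the relation of the query to every key. The cost of the tree is the expected number of comparisons.

**Theorem 1** ([3, Theorem 1]). *In $O(n^4)$ time one can compute a minimum-cost tree, or report that no correct tree exists.*

As usual, adding or comparing two weights takes unit time.

### Previous proofs

Failed equality tests leave holes in the set of remaining queries, so the obvious dynamic program has exponentially many subproblems. Spuler [6] conjectured that equality need only be tested against a heaviest remaining key. This property alone does not suffice, because tied keys can still produce exponentially many subproblems.

- Anderson, Kannan, Karloff and Ladner [1] obtained $O(n^4)$ time when the queries are exactly the keys. They proved Spuler's conjecture for that case using *side weights*, and handled ties through threshold theorems.
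- Chrobak, Golin, Munro and Young [3] proved Theorem 1. They used a nested case analysis with several local rearrangements, followed by an infinitesimal perturbation of the weights.
- The simplest earlier proof I know is by the same authors [4]. It has three stages. A four-case argument from [1] shows that side weights are monotone along paths of an optimal tree. This implies that an equality test at the root can be taken to use *some* heaviest key. A perturbation and limit argument then shows that one may allow just one *prescribed* heaviest key. (An appendix to the arXiv version proves, differently, a stronger statement about tied keys that the algorithm does not need.)
- Chrobak and Young [5] derive Spuler's property from a general imbalance theorem, again handling ties by perturbation. Their goal is a different problem, in which the tree reports only a coarser class of the query.

### What is new

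The contribution is the proof of Lemma 2, which replaces all three stages of [4] by one exchange and one inequality. The statement of the lemma and the dynamic program are essentially those of [4].

The operation of inserting a test, copying subtrees and deleting redundant nodes is also known. It is used for threshold bounds in [1, 2], and as "splitting" in the conference version of [5]. The new ingredients are the rule for choosing the test and the accounting that shows this one move suffices. No outside result is used below.

## 2. Notation

The keys and gaps form $2n+1$ classes, and all that matters about $\mathcal Q$ is which classes it meets. Call those classes *items*, and number them $1,\dots,m$ in order, where $m\le 2n+1$. Let $w(x)\ge0$ be the probability of item $x$, and let $w(S)=\sum_{x\in S}w(x)$.

Up to exchanging its two outcomes, every allowed comparison that is not constant on $\mathcal Q$ is one of the following tests on the unknown item $x$:

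- a *cut* "$x\le c$", with $c$ in a set $P\subseteq\{1,\dots,m-1\}$;
- an *equality test* "$x=e$", with $e$ in a set $E\subseteq\{1,\dots,m\}$.

One scan of the classes finds $P$, $E$ and a comparison realizing each test. The proof works for arbitrary $P$ and $E$, so it covers all $\mathcal Q$ and $\mathcal C$ at once. From now on, *key* means an element of $E$.

A *tree for* a set $S$ of items is a binary tree of such tests that sends distinct items of $S$ to distinct leaves. The *weight* of a node is the total weight of the items of $S$ that reach it. The cost of the tree is
$$\operatorname{cost}(T)=\sum_{x\in S}w(x)\operatorname{depth}(x)=\text{the total weight of its internal nodes}.$$

An internal node is *idle* if all items that reach it take the same branch. We can *splice it out*, replacing it by the subtree on that branch. This keeps the tree correct, lowers the cost by the node's weight, and does not change which items reach the remaining nodes. We therefore assume that trees have no idle nodes, apart from one intermediate tree in the next proof.

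## 3. The exchange

**Lemma 2.** *Let $T$ be a tree for $S$, where $|S|\ge2$, and let $b$ be any heaviest key in $S$. Then there is a tree $T'$ for $S$ with $\operatorname{cost}(T')\le\operatorname{cost}(T)$ whose root is a cut or the test "$x=b$".*

**Proof.** Let $v_1,\dots,v_d$ be the internal nodes on the path from the root of $T$ to the leaf of $b$. Let $A_i$ be the set of items that leave this path at $v_i$. Node $v_d$ separates $b$ from all other items that reach it, so we may take its test to be "$x=b$".

Let $k$ be the least index with $w(A_k)>w(b)$, or let $k=d$ if there is none. Let $t$ be the test at $v_k$. If $k=d$, then $t$ is "$x=b$". If $k<d$, then $t$ is a cut, because an equality test above $v_d$ removes a single key from the path, and no key in $S$ outweighs $b$.

Make a new root with test $t$, and hang a copy of $T$ from each of its two branches. This tree is correct and costs $\operatorname{cost}(T)+w(S)$. Splice out its idle nodes to obtain $T'$. The root remains, since $t$ splits $S$. The splicing saves at least the following amounts.

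**(a)** *Both copies of $v_k$ are idle.* Together they have the weight of $v_k$ in $T$, which is $w(S)-\sum_{i<k}w(A_i)$.

**(b)** *For each $i<k$, some copy of $v_i$ is idle and has weight at least $w(b)$.*

If $k=d$, take the copy reached by $b$ alone.

If $k<d$, both copies of $v_i$ have weight at least $w(b)$, since $b$ reaches one and all of $A_k$ reaches the other. The set $A_i$ is either a single key or, if $v_i$ is a cut, lies entirely to one side of the items that reach $v_k$. The cut $t$ falls between two of the latter items, so it does not split $A_i$. Hence one copy of $v_i$ receives no item of $A_i$, and that copy is idle.

Subtracting the savings (a) and (b) from the added cost $w(S)$ gives
$$\operatorname{cost}(T')-\operatorname{cost}(T)\;\le\;\sum_{i<k}\bigl(w(A_i)-w(b)\bigr)\;\le\;0, \tag{1}$$
where the last inequality holds by the choice of $k$. ∎

## 4. Proof of Theorem 1

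List the keys as $e_1,\dots,e_r$ in order of nonincreasing weight, breaking ties arbitrarily. For $1\le i\le j\le m$ and $0\le h\le r$, let
$$S(i,j,h)=\{i,\dots,j\}\setminus\{e_1,\dots,e_h\}.$$
Let $F(i,j,h)$ be the minimum cost of a tree for this set, or $\infty$ if there is none. We want $F(1,m,0)$.

Write $S=S(i,j,h)$. If $|S|\le1$, then $F(i,j,h)=0$. Otherwise,
$$
F(i,j,h)=w(S)+\min
\begin{cases}
F(i,j,g), & \text{where } e_g \text{ is the first listed key in } S \text{, if any},\\[2pt]
F(i,c,h)+F(c+1,j,h), & \text{for } c\in P \text{ with } \min S\le c<\max S,
\end{cases}
\tag{2}
$$
where an empty minimum is $\infty$.

**Correctness.** The test "$x=e_g$" splits $S$ into $\{e_g\}$ and $S(i,j,g)$. The cut "$x\le c$" splits $S$ into $S(i,c,h)$ and $S(c+1,j,h)$. So each option in (2) gives the least cost of a tree with the corresponding root.

If $S$ has a tree, one of these roots is optimal. When $S$ contains a key, this is Lemma 2 with $b=e_g$. When it contains none, only cuts can split it. If $S$ has no tree, both sides of (2) are infinite.

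**Running time.** Since $g>h$, we can evaluate (2) in order of increasing $j-i$ and, for each interval, decreasing $h$. There are $O(m^3)$ entries. Store with each key its position in the list. Then one scan of $i,\dots,j$ finds $|S|$, $w(S)$, $\min S$, $\max S$ and $g$, and there are at most $m$ options to compare. The total time is $O(m^4)=O(n^4)$.

If $F(1,m,0)=\infty$, no tree exists. Otherwise, recording a best option for each entry yields an optimal tree. ∎

## 5. Two remarks

Neither remark is needed for Theorem 1.

**Spuler's conjecture.** Inequality (1) also gives the structural statement for *every* optimal tree: an equality test reached by at least three items tests a heaviest key among them.

Indeed, the subtree $T$ rooted at such a test is optimal for the set $S$ of items that reach it. Suppose its root is "$x=a$" with $w(a)<w(b)$, where $b$ is a heaviest key in $S$. In the proof of Lemma 2 we have $A_1=\{a\}$, and $d\ge2$ because $|S|\ge3$. Hence $k\ge2$ and the sum in (1) is negative, a contradiction. At a node reached by just two keys, either can be tested at the same cost, so the heavier one can be chosen.

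**How ties are resolved.** Tied keys cannot simply be swapped, as the following example from [4, Figure 3] shows. Take items $1,2,3,4$ with unnormalized weights $1,8,1,0$, and let $E=\{1,3\}$ and $P=\{2\}$. The tree that tests "$x=1$", "$x\le2$" and "$x=3$" in turn costs $20$. Every tree that starts with the equally heavy key $3$ costs at least $27$.

Applied to the first tree with $b=3$, the exchange selects $k=2$ and moves the cut to the root. The resulting tree again costs $20$, and recurrence (2) allows it however the tie is broken.
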